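\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AHp}{\overline{E}_p}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\LS}[1]{(\!(#1)\!)}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
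\newtheorem{example}[theorem]{Example}

\title{Lindemann--Weierstrass and Ax--Schanuel theorems for the\\ Artin--Hasse exponential modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\AHp(x)\in\F_p\ps{x}$ be the Artin--Hasse exponential modulo $p$. We determine all algebraic relations among the values of $\AHp$ at algebraic power series: they are generated by multiplicative relations coming from Frobenius and from linear relations among Teichm\"uller lifts of constants. We also prove an Ax--Schanuel theorem: if $\AHp(f_1),\dots,\AHp(f_r)$ are multiplicatively independent, then the $f_i$ and the $\AHp(f_i)$ generate a field of transcendence degree at least $r+d$, where $d$ is the dimension of the formal locus of the $f_i$. The analogue of Schanuel's conjecture for $\AHp$ over complete valued fields follows. These results hold for every $p$ and answer the questions raised by Kramer-Miller.
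\end{abstract}

\section{Introduction}
Fix a prime $p$. The Artin--Hasse exponential
\[
E_p(x)=\exp\left(\sum_{n\geq 0}\frac{x^{p^n}}{p^n}\right)
\]
has $p$-integral coefficients, so it has a reduction $\AHp(x)\in\F_p\ps{x}$. Thakur asked whether $\AHp(x)$ is transcendental over $\F_p(x)$ (see \cite{Thakur}), and Kramer-Miller \cite{KM} proved that it is. He went on to show that $\AHp(f_1),\dots,\AHp(f_r)$ are algebraically independent for polynomials $f_i\in x\overline{\F}_p[x]$ satisfying either of two independence conditions modulo $p$ \cite[Theorem 1.3]{KM}, and he found the relations among the $\AHp(cx)$ with $c\in\F_p^\times$ \cite[Theorem 1.4]{KM}. To our knowledge these are the strongest earlier results. In \cite[\S 1.2]{KM} he asks for all relations among the values of $\AHp$ at polynomials, and more generally at algebraic power series, noting that the problem is open even for the arguments $cx$ with $c\in\overline{\F}_p$. He also asks for an analogue of Ax's theorem \cite{Ax}. In this article we answer each of these questions.

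\subsection{Main results and outline}
Throughout, $k$ is an algebraically closed field of characteristic $p$, and $R$ is a complete Noetherian local domain which is a $k$-algebra with residue field $k$. The main example is $R=k\ps{x_1,\dots,x_m}$. Let $\m$ be the maximal ideal of $R$. The group $1+\m$ is a torsion-free $\Z_p$-module, and $\AHp$ defines a bijection $\m\to 1+\m$. We write $W$ for the $p$-typical Witt vectors and $[c]$ for the Teichm\"uller lift of $c$.

We begin with the evident relations among values of $\AHp$.

\begin{definition}\label{d: trivial}
Two nonzero elements $f,g$ of a field containing $k$ are \emph{equivalent} if $f^{p^a}/g^{p^b}\in k$ for some $a,b\geq 0$. Let $f_1,\dots,f_r\in\m$ be nonzero, and partition $\{1,\dots,r\}$ into sets $I_1,\dots,I_s$ according to equivalence of the $f_i$. For a suitable $h_j$ among the $f_i$ with $i\in I_j$ we can write
\begin{equation}\label{eq: normal form}
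f_i=(c_ih_j)^{p^{n_i}}\qquad (i\in I_j),
\end{equation}
with $c_i\in k^\times$ and $n_i\geq 0$. The modules of \emph{trivial relations} and of \emph{multiplicative relations} are
\begin{align*}
\cT&=\Big\{a\in\Z_p^r ~\Big|~ \sum_{i\in I_j}a_ip^{n_i}[c_i]=0 \text{ in $W(k)$ for every } j\Big\},\\
\cN&=\Big\{a\in\Z_p^r ~\Big|~ \prod_{i=1}^r\AHp(f_i)^{a_i}=1\Big\}.
\end{align*}
\end{definition}

The module $\cT$ does not depend on the choice of the $h_j$, and a direct calculation gives $\cT\subset\cN$ (Lemma \ref{l: trivial}). Our first result says that at algebraic arguments there are no other relations.

\begin{theorem}\label{t: LW}
Let $R=k\ps{x}$, where $x=(x_1,\dots,x_m)$. Let $f_1,\dots,f_r\in\m$ be nonzero and algebraic over $k(x)$.
\begin{enumerate}
\item The ideal of relations among $\AHp(f_1),\dots,\AHp(f_r)$ in $\overline{k(x)}[Y_1^{\pm1},\dots,Y_r^{\pm1}]$ is generated by the binomials $Y_1^{a_1}\cdots Y_r^{a_r}-1$ with $a\in\cT\cap\Z^r$. In particular,
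\[
\trdeg_{k(x)}k(x)\big(\AHp(f_1),\dots,\AHp(f_r)\big)=\sum_{j=1}^s\dim_\Q\Big(\sum_{i\in I_j}\Q\cdot[c_i]\Big).
\]
\item For every $a\in\Z_p^r\setminus\cT$ the series $\prod_i\AHp(f_i)^{a_i}$ is transcendental over $k(x)$.
\end{enumerate}
\end{theorem}

For example, take $m=1$. The series $\AHp(f)$, where $f$ runs over all monic polynomials in $xk[x]$ that are not $p$-th powers, are algebraically independent. The relations among the $\AHp(cx)$ with $c\in\overline{\F}_p^\times$ are generated by those coming from vanishing sums $\sum a_c[c]=0$ of roots of unity, with $a_c\in\Z$. Thus for every power $q$ of $p$ the $\AHp(cx)$ with $c\in\F_q^\times$ generate a field of transcendence degree $\phi(q-1)$ over $k(x)$. Remark \ref{r: comparison} explains how to recover the theorems of \cite{KM}.

Our second result allows arbitrary arguments. Let $k\ps{f_1,\dots,f_r}$ denote the image of the map $k\ps{X_1,\dots,X_r}\to R$ sending $X_i$ to $f_i$.

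\begin{theorem}\label{t: AS}
Let $f_1,\dots,f_r\in\m$ be nonzero. Let $d$ be the Krull dimension of $k\ps{f_1,\dots,f_r}$, and let $\Gamma$ be the group generated by the $\AHp(f_i)$. Then
\begin{equation}\label{eq: AS}
\trdeg_k k\big(f_1,\dots,f_r,\AHp(f_1),\dots,\AHp(f_r)\big)\;\geq\; d+\rk_\Z\Gamma+\rk_{\Z_p}(\cN/\cT).
\end{equation}
In particular, the transcendence degree is at least $r+d$ in each of the following cases:
\begin{enumerate}
\item $\AHp(f_1),\dots,\AHp(f_r)$ are multiplicatively independent;
\item $\cT=0$, as happens when the $f_i$ are pairwise inequivalent.
\end{enumerate}
\end{theorem}

For $r\geq1$ we have $d\geq 1$, and for $R=k\ps{x_1,\dots,x_m}$ the number $d$ is at least the rank of the Jacobian matrix $(\partial f_i/\partial x_j)$. In characteristic zero, series $f_i$ without constant term are linearly independent over $\Q$ exactly when the $\exp(f_i)$ are multiplicatively independent. Case 1 is therefore Ax's theorem with $\AHp$ in place of $\exp$. The bound \eqref{eq: AS} is attained for all algebraic series in one variable. The weaker hypothesis $\cT\cap\Z^r=0$ does not give the bound $r+d$ in general (Example \ref{ex: sharp}).

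We record two consequences. The first is Schanuel's conjecture for $\AHp$. It applies, for instance, to the completed algebraic closure of $\F_p\LS{x}$, with $k=\overline{\F}_p$.

\begin{corollary}\label{c: Schanuel}
Let $\mathbf{K}\supset k$ be a field, complete for an absolute value that is trivial on $k$. Let $r\geq 1$ and let $\alpha_1,\dots,\alpha_r\in\mathbf{K}$ satisfy $0<|\alpha_i|<1$. If the $\AHp(\alpha_i)$ are multiplicatively independent, or if the $\alpha_i$ are pairwise inequivalent, then
\[
\trdeg_k k\big(\alpha_1,\dots,\alpha_r,\AHp(\alpha_1),\dots,\AHp(\alpha_r)\big)\geq r+1.
\]
\end{corollary}

The second concerns Artin--Hasse logarithms of algebraic series.

\begin{corollary}\label{c: logs}
Let $R=k\ps{x}$, where $x=(x_1,\dots,x_m)$. Let $g_1,\dots,g_r\in 1+\m$ be algebraic over $k(x)$ and different from $1$, and define $f_i\in\m$ by $\AHp(f_i)=g_i$. Then $f_1,\dots,f_r$ are algebraically dependent over $k(x)$ if and only if $g_i=g_j^{\pm p^n}$ for some $i\neq j$ and $n\geq0$, where the minus sign is allowed only for odd $p$.
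\end{corollary}

All of these statements follow from a single inequality, Theorem \ref{t: master}. Its proof has three parts.

\paragraph{Frobenius equations.}
Let $\sigma$ be the Witt vector Frobenius. For $f$ in a function field, the equation $y-\sigma y=[f]$ defines a Galois character $\chi_{[f]}$ with values in $\Z_p$. In \S\ref{s: frobenius} we find all $\Z_p$-linear relations among these characters. Modulo $p$ there are many more relations, because $\chi_{[f]}\bmod p$ is additive in $f$. To rule these out over $\Z_p$ we specialize to a curve over a finite field, regard the Teichm\"uller lift as a complex multiplicative character, and apply Weil's bound.

\paragraph{Higher derivatives.}
It is the central idea of \cite{KM} that the higher logarithmic derivatives of $\AHp(x)$ are algebraic and are governed by the series $\sum x^{p^n}$. There they are computed up to terms of lower depth. In \S\ref{s: derivatives} we determine the Galois action on them exactly. We find that $\AHp(x)$ is algebraic modulo $p^n$-th powers for every $n$, and that a Galois element $\gamma$ multiplies the resulting system of approximations by $x^{\chi_{[x]}(\gamma)}$.

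\paragraph{A transcendence criterion.}
A multiplicative relation involving values of $\AHp$ now gives an element of $\varprojlim K^\times/(K^\times)^{p^n}$, for a field $K$ of finite transcendence degree, that becomes trivial over $\Frac(R)$. In \S\ref{s: criterion} we bound the number of independent elements of this kind. The bound is a variant of one due to Kowalski \cite[Proposition 3.2]{K19}, who recently used it to prove an Ax--Schanuel inequality for $p$-adic powers of principal units \cite[Proposition 2.2]{K26}. That inequality is essentially the case $r=0$ of Theorem \ref{t: master}; see \cite{AMP} for earlier work on $p$-adic powers. We need the bound for fields that are not finitely generated, and we give a direct proof. The three parts are combined in \S\ref{s: results}.

\section{Frobenius equations for Teichm\"uller vectors}\label{s: frobenius}

\subsection{Artin--Schreier--Witt characters}
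Let $F$ be a field of characteristic $p$ and put $G_F=\Gal(F^{\sep}/F)$. For a Witt vector $y=(y_0,y_1,\dots)$, the $n$-th component of $y-\sigma y$ has the form
\begin{equation}\label{eq: components}
y_n-y_n^p+(\text{a polynomial over $\F_p$ in } y_0,\dots,y_{n-1}).
\end{equation}
Hence for $\xi\in W(F)$ the equation $y-\sigma y=\xi$ has a solution in $W(F^{\sep})$, unique up to an element of $\Z_p$. If $\xi\in W(B)$ for a subring $B\subset F$, the components of $y$ are integral over $B$. We define
\[
\chi_\xi:G_F\to\Z_p,\qquad \chi_\xi(\gamma)=\gamma y-y.
\]
The map $\xi\mapsto\chi_\xi$ is $\Z_p$-linear with kernel $(1-\sigma)W(F)$. In particular $\chi_{[f^p]}=\chi_{[f]}$.

The goal of this section is the following proposition.

\begin{proposition}\label{p: teichmuller}
Let $K$ be a finitely generated extension of $k$, and let $h_1,\dots,h_s\in K\setminus k$ be pairwise inequivalent. Let $\lambda_1,\dots,\lambda_s\in W(k)$ be finite $\Z_p$-linear combinations of Teichm\"uller lifts. If $\sum_j\lambda_j[h_j]\in(1-\sigma)W(K)$, then $\lambda_1=\dots=\lambda_s=0$.
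\end{proposition}

Let $D_j$ be the divisor of $h_j$ on a normal projective model of $K$. The hypothesis on the $h_j$ says that
\begin{equation}\label{eq: divisors}
D_j\neq0\text{ for all } j,\qquad p^bD_i\neq D_j\text{ for all } i\neq j\text{ and } b\geq0.
\end{equation}

\subsection{Curves over finite fields}
We use Weil's bound in the following form (see \cite{Weil,Deligne}). Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\F_Q$, and let $U$ be the complement of $\beta\geq1$ rational points. Then $\#U(\F_Q)\geq Q+1-2g\sqrt Q-\beta$. If $\omega:\F_Q^\times\to\C^\times$ is an injective character and $h$ is a unit on $U$ whose divisor on $X$ is not divisible by $Q-1$, then
\begin{equation}\label{eq: weil}
\Big|\sum_{P\in U(\F_Q)}\omega(h(P))\Big|\leq(2g-2+\beta)\sqrt Q.
\end{equation}

\begin{lemma}\label{l: finite field}
Let $U\subset X$ be as above, over a finite field $\F_q$ of characteristic $p$. Let $h_1,\dots,h_s$ be units on $U$ whose divisors satisfy \eqref{eq: divisors}. Suppose that
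\begin{equation}\label{eq: relation}
\lambda_0+\sum_{j=1}^s\lambda_j[h_j]=y-\sigma y
\end{equation}
with $\lambda_0,\dots,\lambda_s\in W(\F_q)$ and $y\in W(\mathcal O(U))$. Then $\lambda_1=\dots=\lambda_s=0$.
\end{lemma}

\begin{proof}
Let $Q=p^N$ be a large power of $q$. Evaluate \eqref{eq: relation} at $P\in U(\F_Q)$ and apply the trace $\mathrm{Tr}=1+\sigma+\dots+\sigma^{N-1}$. This gives
\begin{equation}\label{eq: trace}
\mathrm{Tr}(\lambda_0)+\sum_{j=1}^s\sum_{n=0}^{N-1}\sigma^n(\lambda_j)\,\big[h_j(P)^{p^n}\big]=0\qquad\text{for all }P\in U(\F_Q).
\end{equation}
We will show that the $sN+1$ functions $1$ and $P\mapsto[h_j(P)^{p^n}]$ are linearly independent.

First we check that the divisors $0$ and $p^nD_j$, for $0\leq n<N$ and $1\leq j\leq s$, are pairwise incongruent modulo $Q-1$. Let $M$ bound the absolute values of the coefficients of the $D_j$, and take $Q$ so large that $(\sqrt Q+1)M<Q-1$. Then $D_j\not\equiv0$, so $p^nD_j\not\equiv 0$. Suppose that $p^nD_i\equiv p^{n'}D_j$. Since $p^N\equiv1$, after possibly exchanging the two sides we obtain $p^bD_i\equiv D_j$, where $0\leq b\leq N/2$ and $b\equiv n-n'\pmod N$. The coefficients of $p^bD_i-D_j$ are smaller than $Q-1$ in absolute value, so $p^bD_i=D_j$. By \eqref{eq: divisors} we have $i=j$ and $b=0$, and therefore $n=n'$.

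Our functions take values in the subfield $\Q(\mu_{Q-1})$ of $W(\F_Q)[1/p]$. Embed this subfield in $\C$. The Teichm\"uller lift becomes an injective character of $\F_Q^\times$. Consider the Gram matrix of the functions for the standard Hermitian product on $\C^{U(\F_Q)}$. Its diagonal entries equal $\#U(\F_Q)$. By the previous paragraph, \eqref{eq: weil} applies to each of its other entries. For large $Q$ we have $\#U(\F_Q)>sN(2g-2+\beta)\sqrt Q$, so the Gram matrix is strictly diagonally dominant and hence invertible. The functions are thus linearly independent over $\Q(\mu_{Q-1})$, and so over $W(\F_Q)[1/p]$. The lemma follows from \eqref{eq: trace}.
\end{proof}

\subsection{Proof of Proposition \ref{p: teichmuller}}
Write $\sum\lambda_j[h_j]=y-\sigma y$ with $y\in W(K)$, and suppose that $\lambda_1\neq0$. Let $X$ be a normal projective model of $K$, and let $U$ be the complement of the supports of the $D_j$. The components of $y$ are integral over $\mathcal O(U)$, so they are regular on $U$.

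We first reduce to a curve. Suppose that $\dim X>1$. By Bertini's theorem, a general linear section of $X$ of dimension one is a smooth irreducible curve in the smooth locus of $X$. It meets every prime divisor occurring in the $D_j$, and it does so transversally, at points lying on only one of these prime divisors. Restriction to this curve preserves both \eqref{eq: divisors} and the equation for $y$. We may therefore assume that $X$ is a smooth projective curve. Then $U$ is affine.

Choose $o\in U(k)$ and replace $y$ by $y-y(o)$. Now $y$ is the unique solution of \eqref{eq: relation} with $y(o)=0$, where $\lambda_0=-\sum_{j\geq1}\lambda_j[h_j(o)]$. By the hypothesis on the $\lambda_j$, there is a finitely generated $\F_p$-algebra $A\subset k$ with $\lambda_0,\dots,\lambda_s\in W(A)$. After enlarging $A$ we may assume the following:
\begin{enumerate}
\item $A$ is normal, and some component of $\lambda_1$ is a unit of $A$;
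\item $X$ has a smooth projective model $X_A$ over $A$ with geometrically connected fibers;
\item $o$ and the points of $X\setminus U$ come from disjoint sections of $X_A$;
\item each $h_j$ is a rational function on $X_A$, and its divisor is the combination of these sections given by $D_j$.
\end{enumerate}
Let $U_A$ be the resulting model of $U$, let $k_0=\Frac(A)$, and let $K_0$ be the function field of $X_A$.

By uniqueness, $y$ is fixed by $\Aut(k/k_0)$ acting on $\mathcal O(U)=\mathcal O(U_{k_0})\otimes_{k_0}k$. The fixed field of this group in $k$ is the perfect closure of $k_0$, so the components of $y$ are purely inseparable over $K_0$. By \eqref{eq: components} they are also separable over $K_0$ and integral over $\mathcal O(U_A)$. Since $U_A$ is normal, we conclude that $y\in W(\mathcal O(U_A))$.

Now reduce modulo a maximal ideal of $A$. We obtain a relation \eqref{eq: relation} on a curve over a finite field in which \eqref{eq: divisors} holds and $\lambda_1\neq0$. This contradicts Lemma \ref{l: finite field}.\qed

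\section{Higher derivatives and the Galois action on $\AHp(x)$}\label{s: derivatives}

\subsection{Taylor maps and logarithmic derivatives}
Let $F$ be a field of characteristic $p$ with a finite $p$-basis $t=(t_1,\dots,t_n)$, and let $z=(z_1,\dots,z_n)$ be variables. For each power $q$ of $p$, an element $u\in F$ can be written uniquely as $\sum_\alpha u_\alpha^qt^\alpha$, with $u_\alpha\in F$ and $0\leq\alpha_i<q$. The congruences
\begin{equation}\label{eq: taylor}
\theta_z(u)\equiv\sum_\alpha u_\alpha^q(t+z)^\alpha\mod(z_1^q,\dots,z_n^q)
\end{equation}
define a ring homomorphism $\theta_z:F\to F\ps{z}$, the \emph{Taylor map}. The coefficients of $\theta_z(u)$ are the \emph{higher derivatives} of $u$. If $\delta$ is an $n$-tuple of power series without constant term, we write $\theta_\delta$ for $\theta_z$ followed by the substitution $z=\delta$.

\begin{lemma}\label{l: taylor}
\begin{enumerate}
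\item We have $\theta_z(u)\equiv u\bmod(z_1^q,\dots,z_n^q)$ if and only if $u\in F^q$.
\item Let $F'\supset F$ be a field, and let $\eta:F\to F'\ps{w_1,\dots,w_d}$ be a ring homomorphism such that $\eta(u)$ has constant term $u$ for all $u$. Then $\eta=\theta_\delta$, where $\delta_i=\eta(t_i)-t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side of \eqref{eq: taylor} has degree less than $q$ in each $z_i$, and it is constant exactly when $u_\alpha=0$ for all $\alpha\neq0$. This proves the first part. For the second, note that $\eta(u_\alpha^q)\equiv u_\alpha^q$ modulo $(w_1^q,\dots,w_d^q)$. Thus $\eta(u)\equiv\theta_\delta(u)$ modulo this ideal for every $q$.
\end{proof}

\begin{definition}
For any field $F$ of characteristic $p$ we set
\[
\cU(F)=\varprojlim_q F^\times/(F^\times)^{q},
\]
where $q$ runs over the powers of $p$. We write this $\Z_p$-module additively, and we denote the class of $g\in F^\times$ by $\{g\}$. Suppose that $F$ has a $p$-basis $t$ as above and that $u\in\cU(F)$ is represented by a sequence $(g_q)$ in $F^\times$. We define
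\[
\ell_u(z)=\lim_{q\to\infty}\theta_z(g_q)/g_q\in 1+(z)F\ps{z}.
\]
\end{definition}

The coefficients of $\ell_{\{g\}}$ are the higher logarithmic derivatives of $g$. The group $\cU(F)$ is familiar from the classification of iterative differential modules of rank one in \cite{MvdP}. By Lemma \ref{l: taylor}(1) the limit exists, and $u\mapsto\ell_u$ is an injective homomorphism of $\Z_p$-modules.

We use a superscript $\theta_z$ to indicate that $\theta_z$ is applied to the coefficients of a series. Let $y$ be a second $n$-tuple of variables. Lemma \ref{l: taylor}(2) gives $\theta_y(g)^{\theta_z}=\theta_{z+y}(g)$ for $g\in F$. Passing to the limit, we find
\begin{equation}\label{eq: cocycle}
\ell_u(z+y)=\ell_u(z)\,\ell_u^{\theta_z}(y)\qquad\text{for all } u\in\cU(F).
\end{equation}

Finally, $t$ remains a $p$-basis of any separable algebraic extension $F'$ of $F$. By Lemma \ref{l: taylor}(2), the Taylor map of $F'$ extends that of $F$ and commutes with $\Aut(F'/F)$. In particular $\cU(F)\to\cU(F')$ is injective.

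\subsection{The Artin--Hasse class}
Let $H$ be the algebraic closure of $\F_p(x)$ in $\F_p\LS{x}$. Since $x$ is a $p$-basis of $\F_p\LS{x}$, the field $H$ is separable over $\F_p(x)$. We use the $p$-basis $x$ for all of these fields, so that the Taylor map of $\F_p\LS{x}$ is $g(x)\mapsto g(x+z)$. Fix an algebraic closure $\Omega$ of $\F_p\LS{x}$, and let $\Omega_0$ be the algebraic closure of $\F_p(x)$ in $\Omega$. We identify $G_{\F_p(x)}$ with $\Aut(\Omega_0/\F_p(x))$.

\begin{lemma}\label{l: monodromy}
The series $C(z)=\AHp(x+xz)/\AHp(x)$ lies in $H\ps{z}$. For $\gamma\in G_{\F_p(x)}$, acting on coefficients, we have
\[
\gamma C(z)=(1+z)^{\chi_{[x]}(\gamma)}\,C(z).
\]
\end{lemma}

\begin{proof}
Put $\tau=\sum_{n\geq0}x^{p^n}\in\Z_p\ps{x}$. The definition of $E_p$ gives
\begin{equation}\label{eq: lift}
\frac{E_p(x+xz)}{E_p(x)}=\exp\big(\tau\log(1+z)+B(z)\big),\qquad
B(z)=\sum_{n\geq0}x^{p^n}\Big(\frac{(1+z)^{p^n}-1}{p^n}-\log(1+z)\Big).
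\end{equation}
For $j\geq1$, the coefficient of $x^{p^n}z^j$ in $B$ is $\frac1j\big(\binom{p^n-1}{j-1}-\binom{-1}{j-1}\big)$, which tends to zero $p$-adically as $n\to\infty$. Hence every coefficient of $B(z)$ lies in $\Z_p\langle x\rangle[1/p]$, where $\Z_p\langle x\rangle$ is the $p$-adic completion of $\Z_p[x]$.

The element $[x]$ is nilpotent in each ring $W(\F_p[x]/x^m)$. So there is a ring homomorphism
\[
\iota:\Z_p\ps{x}\to\varprojlim_m W(\F_p[x]/x^m)=W(\F_p\ps{x})\subset W(\Omega),\qquad x\mapsto[x].
\]
The zeroth component of $\iota(g)$ is $g\bmod p$, and $\sigma\iota(g(x))=\iota(g(x^p))$. An element of $\Z_p\langle x\rangle$ is a polynomial modulo each power of $p$, so $\iota(\Z_p\langle x\rangle)\subset W(\F_p[x])$. Also $\iota(\tau)-\sigma\iota(\tau)=[x]$. Thus $\iota(\tau)\in W(\Omega_0)$ and $\gamma\iota(\tau)=\iota(\tau)+\chi_{[x]}(\gamma)$.

Apply $\iota$ to the coefficients of the first identity in \eqref{eq: lift}, regarded as an identity of series in $z$. The left side then has coefficients in $W(\Omega)$. The right side has coefficients in $W(\Omega_0)[1/p]$, and $\gamma$ multiplies it by $(1+z)^{\chi_{[x]}(\gamma)}$. Since $\Omega_0$ is perfect, $W(\Omega_0)[1/p]\cap W(\Omega)=W(\Omega_0)$. Both assertions follow by taking zeroth components.
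\end{proof}

\begin{proposition}\label{p: class}
There is an element $\e\in\cU(H)$ whose image in $\cU(\F_p\LS{x})$ is $\{\AHp(x)\}$. For $\gamma\in G_{\F_p(x)}$ we have
\[
\gamma\e=\e+\chi_{[x]}(\gamma)\{x\}\qquad\text{in }\cU(\F_p(x)^{\sep}).
\]
\end{proposition}

\begin{proof}
Write $\AHp(x)=\sum b_mx^m$ and $C(z)=\sum C_jz^j$, so that $C_j\AHp(x)=\sum_m\binom mj b_mx^m$. Let $q$ be a power of $p$. By Lucas' theorem, $\sum_{j<q}(-1)^j\binom mj$ is $1$ modulo $p$ if $q\mid m$, and is $0$ modulo $p$ otherwise. Therefore
\[
\AHp(x)\sum_{j<q}(-1)^jC_j=\sum_{q\mid m}b_mx^m,
\]
which is a nonzero $q$-th power in $\F_p\LS{x}$. Put $e_q=\big(\sum_{j<q}(-1)^jC_j\big)^{-1}$, an element of $H^\times$ by Lemma \ref{l: monodromy}. Then $\AHp(x)/e_q$ is a $q$-th power in $\F_p\LS{x}$. So is $e_{pq}/e_q$, and its $q$-th root is algebraic and hence lies in $H$. The sequence $(e_q)$ defines $\e$.

We have $\ell_\e(z)=\AHp(x+z)/\AHp(x)=C(z/x)$ and $\ell_{\{x\}}(z)=1+z/x$. The formula for $\gamma\e$ follows from Lemma \ref{l: monodromy}, since $u\mapsto\ell_u$ is injective and commutes with $\gamma$.
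\end{proof}

For instance, if $p=2$ then $e_2=1/(1+\tau)$, where $\tau+\tau^2=x$. The substitution $\tau\mapsto\tau+1$ multiplies $e_2$ by $x/\tau^2$, which is $x$ modulo squares.

\begin{corollary}\label{c: class}
Let $L=\Frac(R)$, let $K$ be a subfield of $L$, and let $K'\subset K^{\sep}$ be the separable algebraic closure of $K$ in $L$. For each nonzero $f\in K\cap\m$ there is an element $\e(f)\in\cU(K')$ whose image in $\cU(L)$ is $\{\AHp(f)\}$, and such that
\[
\gamma\e(f)=\e(f)+\chi_{[f]}(\gamma)\{f\}\qquad\text{in }\cU(K^{\sep})\text{ for all }\gamma\in G_K.
\]
\end{corollary}

\begin{proof}
The kernel of the substitution $\F_p\ps{x}\to R$, $x\mapsto f$, is a prime ideal not containing $x$, so it is zero. We obtain an embedding $\F_p\LS{x}\to L$, which carries $H$ into $K'$. Let $\e(f)$ be the image of $\e$. Extend $H\to K'$ to an embedding $\F_p(x)^{\sep}\to K^{\sep}$. Its image is stable under $G_K$, and the pullback of $\chi_{[x]}$ along the resulting map $G_K\to G_{\F_p(x)}$ is $\chi_{[f]}$. Now apply Proposition \ref{p: class}.
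\end{proof}

\section{A transcendence criterion}\label{s: criterion}

The next theorem takes the place of the argument with differential forms in \cite{Ax}. Compare \cite[Proposition 3.2]{K19} and \cite[\S2]{K26}. Note that $L/K$ is not assumed to be separable.

\begin{theorem}\label{t: rank}
Let $k\subset K\subset L$ be fields such that
\[
[K:K^p]=p^n,\qquad [L:L^p]=p^d,\qquad L=L^pK,\qquad \bigcap_{m\geq0}L^{p^m}=k.
\]
If $u_1,\dots,u_\rho\in\cU(K)$ are linearly independent over $\Z_p$ and map to zero in $\cU(L)$, then $\rho\leq n-d$.
\end{theorem}

We fix the following notation for the rest of the section. Since $L=L^pK$, there is a $p$-basis $t_1,\dots,t_d$ of $L$ contained in $K$. It is $p$-independent in $K$, so it extends to a $p$-basis $t_1,\dots,t_n$ of $K$. Let $\theta_z:K\to K\ps{z_1,\dots,z_n}$ and $\eta:L\to L\ps{w_1,\dots,w_d}$ be the Taylor maps. Both are the identity on $k$. By Lemma \ref{l: taylor}(2) we have $\eta|_K=\theta_\delta$, where $\delta_i=\eta(t_i)-t_i$. Note that $\delta_i=w_i$ for $i\leq d$.

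Put $g_i(z)=\ell_{u_i}(z)-1$. For $a\in\Z_p^\rho$ we write $\ell_a$ for the series attached to $\sum a_iu_i$, and we define functions $\varphi_\alpha:\Z_p^\rho\to K$ by
\begin{equation}\label{eq: phi}
\sum_\alpha\varphi_\alpha(a)z^\alpha=\ell_a(z)=\sum_{\nu\in\Z_{\geq0}^\rho}\binom a\nu g(z)^\nu .
\end{equation}
Here $\binom a\nu=\prod_i\binom{a_i}{\nu_i}$ is taken modulo $p$. These binomial functions of $a$ are locally constant and linearly independent, and each $\varphi_\alpha$ is a finite $K$-linear combination of them. Since the $u_i$ vanish in $\cU(L)$, we have
\begin{equation}\label{eq: vanish}
\ell_a(\delta)=1\qquad\text{for all }a\in\Z_p^\rho.
\end{equation}

\subsection{Dependence on the exponents}
Let $S$ be the $K$-linear span of the functions $\varphi_\alpha$.

\begin{lemma}\label{l: descent}
The space $S$ is spanned by functions with values in $k$.
\end{lemma}

\begin{proof}
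Let $S_L$ be the $L$-linear span of the $\varphi_\alpha$. Substituting $z=\delta$ in \eqref{eq: cocycle} and using \eqref{eq: vanish}, we get
\[
\sum_\alpha\eta(\varphi_\alpha(a))\,y^\alpha=\sum_\beta\varphi_\beta(a)\,(\delta+y)^\beta\qquad\text{in }L\ps{w,y}.
\]
Each coefficient of the right side, as a function of $a$, lies in $S_L$. So applying a higher derivative of $L$ to the values of $\varphi_\alpha$ gives an element of $S_L$. By the Leibniz rule, $S_L$ is stable under the higher derivatives of $L$.

For $m\geq1$, consider the subspace of $S_L$ consisting of the functions that factor through $(\Z/p^m)^\rho$. It is a subspace of $L^{(\Z/p^m)^\rho}$ stable under higher derivatives. Take its basis in reduced row echelon form. A higher derivative of positive order of a basis vector vanishes at every pivot position, so it is zero. By Lemma \ref{l: taylor}(1), the entries of the basis vectors lie in $\bigcap_j L^{p^j}=k$. Letting $m$ vary, we see that $S_L$ is spanned by $k$-valued functions. Finally, $S_L=L\otimes_KS$, so these functions lie in $S$ and span it.
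\end{proof}

\begin{lemma}\label{l: injective}
If $G\in K\ps{Y_1,\dots,Y_\rho}$ satisfies $G(g_1,\dots,g_\rho)=0$ in $K\ps{z}$, then $G=0$.
\end{lemma}

\begin{proof}
We first show that $S$ is closed under multiplication. Let $\psi=\sum_\alpha b_\alpha\varphi_\alpha$, a finite sum with $b_\alpha\in K$, take its values in $k$. Then $\psi(a)=\theta_z(\psi(a))$. By \eqref{eq: cocycle}, the product $\ell_a(z)\theta_z(\varphi_\alpha(a))$ is the coefficient of $y^\alpha$ in $\ell_a(z+y)$. Hence
\[
\psi(a)\,\ell_a(z)=\sum_\alpha\theta_z(b_\alpha)\sum_\beta\binom{\alpha+\beta}{\alpha}\varphi_{\alpha+\beta}(a)\,z^\beta.
\]
Comparing coefficients shows that $\psi\varphi_\beta\in S$ for all $\beta$. By Lemma \ref{l: descent}, $S$ is a $K$-algebra, with unit $\varphi_0=1$.

The map $a\mapsto\ell_a$ is injective because the $u_i$ are independent. So the $\varphi_\alpha$ separate the points of $\Z_p^\rho$. Each takes finitely many values, so by Lagrange interpolation $S$ contains the characteristic functions of its fibers. By compactness, every open and closed subset of $\Z_p^\rho$ is a finite Boolean combination of such fibers. Therefore $S$ contains every locally constant function $\Z_p^\rho\to K$, and in particular every binomial function.

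Write $G=\sum G_\nu Y^\nu$. Let $\mu$ be the linear form on the span of the binomial functions that sends $a\mapsto\binom a\nu$ to $G_\nu$. By \eqref{eq: phi}, $\mu(\varphi_\alpha)$ is the coefficient of $z^\alpha$ in $G(g_1,\dots,g_\rho)$, which is zero. Thus $\mu$ vanishes on $S$, and so every $G_\nu$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{t: rank}}
An injective map of power series rings need not have fibers of the expected dimension. In our situation it does, because \eqref{eq: cocycle} identifies nearby fibers with one another.

\begin{lemma}\label{l: dimension}
The ring $K\ps{z}/(g_1,\dots,g_\rho)$ has dimension $n-\rho$.
\end{lemma}

\begin{proof}
Let $e$ be the dimension of this ring. Since $K$ is infinite, it has a system of parameters consisting of $e$ linearly independent linear forms in $z$. Parametrize their common zero locus linearly by $z=\zeta$, where $\zeta$ is an $n$-tuple of linear forms in variables $v=(v_1,\dots,v_{n-e})$. Then $K\ps{v}/(g_1(\zeta),\dots,g_\rho(\zeta))$ is finite-dimensional over $K$. Hence the homomorphism
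\[
\pi:K\ps{Y_1,\dots,Y_\rho}\to K\ps{v},\qquad Y_i\mapsto g_i(\zeta),
\]
is finite. We will show that $\pi$ is injective, which gives $\rho=n-e$.

Consider the ring
\[
B=K\ps{v,y}\big/\big(g_i(y)-g_i(\zeta)\big)_{1\leq i\leq\rho}.
\]
The quotient $B/(y)B$ is finite-dimensional over $K$, so $B$ is finite over $K\ps{y}$. To compute its dimension, make the change of variables $y\mapsto\zeta+y$. By \eqref{eq: cocycle}, the generators of the ideal become
\[
\ell_{u_i}(\zeta+y)-\ell_{u_i}(\zeta)=\ell_{u_i}(\zeta)\cdot g_i^{\theta_\zeta}(y),
\]
and the factors $\ell_{u_i}(\zeta)$ are units. Let $\Theta$ be the continuous endomorphism of $K\ps{v,y}$ that fixes $v$ and $y$ and acts on $K$ by $\theta_\zeta$. It induces the identity on the associated graded ring, so it is an automorphism. It sends $g_i(y)$ to $g_i^{\theta_\zeta}(y)$. Consequently
\[
B\cong\big(K\ps{y}/(g_1(y),\dots,g_\rho(y))\big)\ps{v},
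\]
which has dimension $e+(n-e)=n$. As $K\ps{y}$ is a domain of dimension $n$, the finite map $K\ps{y}\to B$ is injective.

Now let $G\in\ker\pi$. In $B$ we have $G(g(y))=G(g(\zeta))=0$. Hence $G(g(y))=0$ in $K\ps{y}$, and $G=0$ by Lemma \ref{l: injective}.
\end{proof}

The rings $K\ps{z}/(g_1,\dots,g_\rho)$ and $L\ps{z}/(g_1,\dots,g_\rho)$ have the same Hilbert--Samuel function, so both have dimension $n-\rho$. By \eqref{eq: vanish}, the substitution $z=\delta$ defines a homomorphism from the second ring to $L\ps{w_1,\dots,w_d}$. It is surjective because $\delta_i=w_i$ for $i\leq d$. Therefore $n-\rho\geq d$, which proves Theorem \ref{t: rank}.\qed

\section{Algebraic independence of Artin--Hasse values}\label{s: results}

\subsection{The main inequality}
Put $L=\Frac(R)$. We keep the notation of Definition \ref{d: trivial}.

\begin{lemma}\label{l: trivial}
We have $\cT\subset\cN$.
\end{lemma}

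\begin{proof}
Let $a\in\cT$ and put $b_i=a_ip^{n_i}$. Since $\AHp$ has coefficients in $\F_p$, we have $\AHp(f_i)^{a_i}=\AHp(c_ih_j)^{b_i}$ for $i\in I_j$. In $W(k)[1/p]\ps{X}$ we compute
\[
\log\prod_{i\in I_j}E_p([c_i]X)^{b_i}=\sum_{n\geq0}\sigma^n\Big(\sum_{i\in I_j}b_i[c_i]\Big)\frac{X^{p^n}}{p^n}=0.
\]
So the product equals $1$. Reduce it modulo $p$ and substitute $X=h_j$.
\end{proof}

The following facts are standard.

\begin{lemma}\label{l: L}
We have $[L:L^p]=p^{\dim R}$ and $\bigcap_mL^{p^m}=k$. If a subfield $K\subset L$ contains a set of generators of $\m$, then $L=L^pK$.
\end{lemma}

\begin{proof}
The ring $R$ is finite over a power series ring in $\dim R$ variables over $k$, and the degree $[F:F^p]$ of a field $F$ is unchanged by finite extensions. This gives the first claim. If $t_1,\dots,t_l$ generate $\m$, then every element of $R$ is a power series in the $t_i$ over $k$. Hence $R=R^p[t_1,\dots,t_l]$, which gives the last claim.

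The normalization $\widetilde R$ of $R$ is finite over $R$, so it is a complete Noetherian local domain with residue field $k$. Let $\widetilde\m$ be its maximal ideal, and let $g\in\bigcap_m L^{p^m}$ be nonzero. Then $g$ has valuation zero at every height one prime of $\widetilde R$, so $g$ and its $p^m$-th roots are units of $\widetilde R$. After dividing $g$ by a constant, they all lie in $1+\widetilde\m$. Then $g-1\in\widetilde\m^{p^m}$ for all $m$, so $g=1$.
\end{proof}

\begin{theorem}\label{t: master}
Let $K\subset L$ be a finitely generated extension of $k$ containing a set of generators of $\m$. Let $f_1,\dots,f_r\in K\cap\m$ be nonzero, and let $\Gamma$ be a finitely generated subgroup of $K\cap(1+\m)$. Let $\Delta$ be the $\Z_p$-submodule of $1+\m$ generated by $\Gamma$ and $\AHp(f_1),\dots,\AHp(f_r)$. Then
\[
\trdeg_kK\;\geq\;\dim R+\rk_{\Z_p}(\Z_p^r/\cT)+\rk_\Z\Gamma-\rk_{\Z_p}\Delta.
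\]
\end{theorem}

\begin{proof}
The module $\Z_p^r/\cT$ embeds in $W(k)^s$, so it is torsion-free and we can write $\Z_p^r=\cT\oplus\cT'$. Let $g_1,\dots,g_l$ be a basis of $\Gamma$, and let $K'$ be the separable algebraic closure of $K$ in $L$. Using Corollary \ref{c: class}, define
\[
\Phi:\cT'\oplus\Z_p^l\to\cU(K'),\qquad \Phi(a,b)=\sum_{i=1}^ra_i\e(f_i)+\sum_{i=1}^lb_i\{g_i\}.
\]

We claim that $\Phi$ is injective. Suppose that $\Phi(a,b)=0$. Applying $\gamma-1$ for $\gamma\in G_K$ gives
\begin{equation}\label{eq: galois}
\sum_{i=1}^ra_i\,\chi_{[f_i]}(\gamma)\,\{f_i\}=0
\end{equation}
in $\cU(K^{\sep})$, and hence in $\cU(K)$. The group $K^\times/k^\times$ embeds in the free abelian group of divisors on a normal projective model of $K$. So there is a homomorphism $\nu:K^\times\to\Z$, trivial on $k^\times$, with $\nu(h_j)\neq0$ for all $j$. It extends to a $\Z_p$-linear map $\cU(K)\to\Z_p$. For $i\in I_j$, equation \eqref{eq: normal form} gives $\nu(f_i)=p^{n_i}\nu(h_j)$ and $\chi_{[f_i]}=\chi_{[c_ih_j]}$. Applying $\nu$ to \eqref{eq: galois}, we find that $\chi_\xi=0$, where
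\[
\xi=\sum_{j=1}^s\nu(h_j)\Big(\sum_{i\in I_j}a_ip^{n_i}[c_i]\Big)[h_j].
\]
By Proposition \ref{p: teichmuller} each inner sum vanishes. Thus $a\in\cT\cap\cT'=0$, and so $\sum b_i\{g_i\}=0$ in $\cU(K)$. Since $\Gamma\cap k^\times=1$, the divisors of the $g_i$ are linearly independent over $\Z$, and hence over $\Z_p$. Therefore $b=0$, which proves the claim.

The map $1+\m\to\cU(L)$, $g\mapsto\{g\}$, is $\Z_p$-linear. So the image of $\Phi(a,b)$ in $\cU(L)$ is the class of $\prod\AHp(f_i)^{a_i}\prod g_i^{b_i}$. This product lies in $\Delta$, so it equals $1$ on a submodule of $\cT'\oplus\Z_p^l$ of rank at least $\rk\cT'+l-\rk\Delta$. By the claim, the kernel of $\cU(K')\to\cU(L)$ has at least this rank.

Since $k$ is perfect and $K'/K$ is separable algebraic, we have $[K':K'^p]=p^{\trdeg_kK}$. By Lemma \ref{l: L}, Theorem \ref{t: rank} applies to $K'\subset L$. It gives $\rk\cT'+l-\rk\Delta\leq\trdeg_kK-\dim R$.
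\end{proof}

Suppose that $K$ also contains the $\AHp(f_i)$, and take $\Gamma$ to be the group they generate. Then $\Delta\cong\Z_p^r/\cN$, and Theorem \ref{t: master} reads
\begin{equation}\label{eq: main}
\trdeg_kK\;\geq\;\dim R+\rk_\Z\Gamma+\rk_{\Z_p}(\cN/\cT).
\end{equation}
In this case $\rk\Delta\leq\rk\Gamma$, so we also have
\begin{equation}\label{eq: main2}
\trdeg_kK\;\geq\;\dim R+r\qquad\text{if }\cT=0.
\end{equation}

\subsection{Proof of Theorem \ref{t: LW}}
Let $K$ be generated over $k(x)$ by the $f_i$ and the $\AHp(f_i)$, and let $\Gamma$ be the group generated by the $\AHp(f_i)$. Choose a basis $g_1,\dots,g_l$ of $\Gamma$. Then $K$ is algebraic over $k(x,g_1,\dots,g_l)$, so \eqref{eq: main} gives
\[
m+l\;\geq\;\trdeg_kK\;\geq\; m+l+\rk_{\Z_p}(\cN/\cT).
\]
It follows that $g_1,\dots,g_l$ are algebraically independent over $k(x)$. As $\Z_p^r/\cT$ is torsion-free, it also follows that $\cN=\cT$, so $\Gamma\cong\Z^r/(\cT\cap\Z^r)$. The quotient of $\overline{k(x)}[Y_1^{\pm1},\dots,Y_r^{\pm1}]$ by the binomials in the theorem is therefore the group algebra of $\Gamma$. This is the ring of Laurent polynomials in $g_1,\dots,g_l$, on which evaluation is injective. The rank of $\Z^r/(\cT\cap\Z^r)$ is the sum displayed in the theorem. This proves the first part.

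For the second part, suppose that $g=\prod\AHp(f_i)^{a_i}$ is algebraic over $k(x)$. Apply Theorem \ref{t: master} to the field $k(x,f_1,\dots,f_r,g)$ and the group generated by $g$. Here $\Delta\cong\Z_p^r/\cT$, so this group has rank zero. Hence $g=1$ and $a\in\cN=\cT$.\qed

\begin{remark}\label{r: comparison}
The first condition of \cite[Theorem 1.3]{KM} is that the primitive parts $f_i^*$ are linearly independent over $\F_p$. The map $f\mapsto f^*$ is $\F_p$-linear and satisfies $(f^p)^*=f^*$, so $f_i^*=(c_ih_j)^*$ for $i\in I_j$. The condition thus forces the $c_i$ with $i\in I_j$ to be independent over $\F_p$, and then their Teichm\"uller lifts are independent over $\Q$. The second condition requires the $f_i$ to be multiplicatively independent modulo $p$-th powers, which forces them to be pairwise inequivalent. In both cases $\cT\cap\Z^r=0$, and Theorem \ref{t: LW} gives algebraic independence. Finally, \cite[Theorem 1.4]{KM} is the case $q=p$ of the example following Theorem \ref{t: LW}.
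\end{remark}

\subsection{Proof of Theorem \ref{t: AS}}
The ring $k\ps{f_1,\dots,f_r}$ is a complete Noetherian local domain with residue field $k$. Its maximal ideal is generated by the $f_i$, and it contains the $\AHp(f_i)$ and their $p$-adic powers. Replacing $R$ by this ring changes none of $\Gamma$, $\cN$ and $\cT$. Now \eqref{eq: AS} is \eqref{eq: main} for the field $K$ generated over $k$ by the $f_i$ and the $\AHp(f_i)$. In case 1 we have $\rk\Gamma=r$, and case 2 is \eqref{eq: main2}.\qed

\medskip
By Lemma \ref{l: L}, the module of differentials of $\Frac(k\ps{f_1,\dots,f_r})$ has dimension $d$. When the $f_i$ lie in $k\ps{x_1,\dots,x_m}$, any $d+1$ of their differentials are therefore linearly dependent. So the Jacobian matrix has rank at most $d$, as stated in the introduction.

\begin{example}\label{ex: sharp}
Let $p\geq5$ and $c\in\F_p\setminus\{0,\pm1\}$, so that $[c]\in\Z_p\setminus\Q$. Define a series $f=2x+\cdots$ in one variable by $\AHp(f)=\AHp(x)^2$. If $f$ were equivalent to $x$, we would have $f=2x$ and $\AHp(x)^{[2]}=\AHp(x)^2$, which is false since $[2]\neq2$. So for the four arguments $x,cx,f,cf$, the module $\cT$ has rank $2$ and $\cT\cap\Z^4=0$. However, $\AHp(cf)=\AHp(f)^{[c]}=\AHp(cx)^2$. The field in \eqref{eq: AS} is thus generated by $x,f,\AHp(x),\AHp(cx)$, and its transcendence degree is less than $r+d=5$. Here $\rk\Gamma=2$ and $\rk\cN=3$. Hence \eqref{eq: AS} is an equality, with both sides equal to $4$ and with a nonzero last term.
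\end{example}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c: Schanuel}]
Evaluation at $(\alpha_1,\dots,\alpha_r)$ defines a homomorphism $k\ps{X_1,\dots,X_r}\to\mathbf K$. Its image $R$ is a complete Noetherian local domain with residue field $k$, and $\dim R\geq1$ because $\alpha_1\neq0$. The value $\AHp(\alpha_i)$ is the image of $\AHp(X_i)$, whether it is computed in $R$ or in $\mathbf K$. Apply Theorem \ref{t: AS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c: logs}]
If $g_i=g_j^{\pm p^n}$ as in the statement, then $f_i=\pm f_j^{p^n}$ by Lemma \ref{l: trivial} and the injectivity of $\AHp$.

Conversely, suppose that the $f_i$ are algebraically dependent over $k(x)$. Applying \eqref{eq: main2} to $K=k(x,f_1,\dots,f_r,g_1,\dots,g_r)$ shows that $\cT\neq0$. Hence $f_i=(cf_j)^{p^n}$ for some $i\neq j$, $c\in k^\times$ and $n\geq0$. Both $\AHp(f_j)$ and $\AHp(cf_j)$ are then algebraic over $k(x)$, so the field $k(x,f_j,\AHp(f_j),\AHp(cf_j))$ has transcendence degree at most $m+1$ over $k$. By \eqref{eq: main} for the pair $f_j,cf_j$, these two values are multiplicatively dependent.

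Substitution of $f_j$ is injective on power series in one variable $X$, so $\AHp(X)$ and $\AHp(cX)$ are multiplicatively dependent. By Theorem \ref{t: LW} we have $[c]\in\Q$. Then $[c]^p=\sigma[c]=[c]$, so $[c]=\pm1$, with $[c]=1$ if $p=2$. Lemma \ref{l: trivial} now gives $g_i=g_j^{[c]p^n}$.
\end{proof}

\end{document}
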